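\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof that Pseudo-Reachability is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D'Costa et al.\ proved that pseudo-reachability of semialgebraic targets is decidable for diagonalisable affine dynamical systems in discrete time. We give a short proof of their theorem that uses neither $o$-minimality of $\R_{\exp}$ nor limits of sets. It rests on one two-sided inequality for the size of the perturbations needed to reach the target at time $n$. Together with an estimate for a single Jordan block, the same argument gives decidability without the assumption of diagonalisability.
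\end{abstract}

\section{Introduction}

A \emph{discrete-time affine dynamical system} consists of a matrix $M$, a vector $b$ and a starting point $s$. Its \emph{orbit} is the sequence given by $x_0=s$ and $x_{n+1}=Mx_n+b$. No algorithm is known that decides whether the orbit enters a given semialgebraic set $S$. For $b=0$ and $S$ a hyperplane this is already the Skolem problem; see the survey \cite{survey}.

The question becomes easier if every step is allowed a small error. An \emph{$\epsilon$-pseudo-orbit} is a sequence with $y_0=s$ and $\|y_{n+1}-My_n-b\|\le\epsilon$ for all $n$. The set $S$ is \emph{pseudo-reachable} if, for every $\epsilon>0$, some $\epsilon$-pseudo-orbit has a point in $S$.

Pseudo-reachability was shown to be decidable for points, hyperplanes and halfspaces in \cite{pseudoSkolem}. D'Costa, Karimov, Majumdar, Ouaknine, Salamati and Worrell \cite{source} then handled all semialgebraic targets for diagonalisable $M$ (see also \cite{thesis}), and left the case of general $M$ open. They enlarge the reachable sets to a family indexed by real time, and obtain a dichotomy from the $o$-minimality of $\R_{\exp}$ \cite{Wilkie}. They then show that the sets of phases at which this family meets $S$ have a limiting shape, and simulate the enlarged family by a pseudo-orbit. Karimov \cite{Karimov} later organised arguments of this kind into the Decomposition Method, which also works with $o$-minimality and limit shapes.
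\textbf{We give a proof in which the only objects that converge are numbers, and in which one inequality replaces the limiting shape and the simulation.}
The proof is complete at the end of Section~\ref{sec:diag}. Section~\ref{sec:general} is an addition that settles the case of general $M$, for which we know of no earlier solution.

\subsection{Outline of the proof}

Instead of fixing $\epsilon$ and asking which points can be reached, we ask how large $\epsilon$ must be to reach $S$ at time $n$. The answer has the form $F_n(\gamma^n)$, where $\gamma$ lists the phases of the eigenvalues of $M$, and the functions $F_n$ share a Lipschitz constant $L$. We must decide whether $\inf_n F_n(\gamma^n)=0$.

Let $F_n$ attain its minimum $\delta_n$ at the point $u_n$. Then
\[
\delta_n\le F_n(\gamma^n)\le \delta_n+L\|\gamma^n-u_n\|.
\]
The sequences $\delta_n$ and $u_n$ involve no rotation, so their behaviour can be read off from leading terms. In particular, a canonical choice of $u_n$ converges. By Kronecker's theorem $\gamma^n$ keeps returning close to the limit, so the two bounds come arbitrarily close to each other. Up to finitely many time steps, the question is therefore whether $\delta_n\to0$, which one sign test decides.

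Several ingredients come from earlier work. Measuring errors in a product of discs is an idea of \cite{source}, and the comparison of leading terms in Lemma~\ref{lem:limit} is the one used there and in \cite{Karimov} to obtain effectiveness. Letting the phases range freely over a compact group is standard \cite{OW,invariants}. Selecting a canonical point of a definable set is the usual device of definable choice \cite{vdD}. The simplification comes from applying this device to the minimisers of the cost $F_n$.

\section{Mathematical tools}

We identify $\C$ with $\R^2$. From now on $\|\cdot\|$ denotes the largest modulus of a coordinate, and also the associated operator norm. Besides the Jordan form and exact arithmetic with algebraic numbers, we quote two results: Tarski's theorem and Theorem~\ref{thm:kronecker}.

\subsection{First-order logic and tame sequences}

Formulas are first-order formulas over $(\R,0,1,+,\cdot,<)$, and a set is \emph{semialgebraic} if a formula defines it. Real algebraic constants are definable and may be used freely. By Tarski's theorem \cite{Tarski}, one can compute a quantifier-free equivalent of any formula, and hence decide the truth of any sentence.

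Call a sequence $\langle f_n\mid n\ge1\rangle$ of functions \emph{tame} if it is given by a formula $\varphi$ and positive algebraic numbers $\rho_1,\dots,\rho_k$, in the sense that
\[
f_n(x)=y\iff\varphi(x,y,n,\rho_1^n,\dots,\rho_k^n).
\]
Omitting $x$ gives tame sequences of numbers or points. Anything defined by a formula from the $n$th terms of tame sequences is again tame, effectively so. This covers, for example, finite infima over semialgebraic sets.

\begin{lemma}\label{lem:limit}
Let $\langle a_n\rangle$ be a tame sequence of real numbers.
\begin{enumerate}
\item[(a)] If $\langle a_n\rangle$ is bounded, then it converges.
\item[(b)] If all $a_n\ge0$, then we can compute an index $N$ and a rational $\eta>0$ with the following property: if $a_N<\eta$ then $a_n\to0$, and otherwise $a_n\ge\eta$ for all $n\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a real variable. Quantifier elimination turns the condition $a_n<z$ into a Boolean combination of sign conditions on finitely many sums
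\[
\sum_{i=1}^{l}q_i(z)\,n^{k_i}\theta_i^n,
\]
where the $q_i$ are integer polynomials, $k_i\in\N$, and the $\theta_i$ are positive algebraic numbers. Collect like terms and discard the sums that vanish identically. In each remaining sum we may assume that the $q_i$ are non-zero and that the pairs $(\theta_i,k_i)$ are in strictly decreasing lexicographic order. Let $Z$ be the finite set of real roots of the leading coefficients $q_1$ of these sums.

Fix $z\notin Z$. From some index $N(z)$ on, the first term of each sum outweighs all the others together, so the sum has the sign of $q_1(z)$. For rational $z$ we can compute such an index. Indeed, the ratio of a later term to the first is a constant times $n^k\theta^n$, which tends to $0$ and is non-increasing from the first $n$ with $(1+1/n)^k\theta\le1$; so it suffices to search beyond these indices for one $n$ at which the first terms dominate.

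Thus the truth value of $a_n<z$ is constant for $n\ge N(z)$. This eventual value depends only on the signs of the numbers $q_1(z)$, so it is the same for all $z$ in an interval disjoint from $Z$.

For (a), a point $z\notin Z$ strictly between $\liminf a_n$ and $\limsup a_n$ would contradict this constancy. For (b), choose a rational $\eta>0$ with $(0,\eta]\cap Z=\emptyset$ and put $N=N(\eta)$. If $a_N\ge\eta$, then $a_n\ge\eta$ for all $n\ge N$. If $a_N<\eta$, then $a_n<z$ holds eventually for $z=\eta$, hence for every $z\in(0,\eta]$, and so $a_n\to0$.
\end{proof}

\subsection{Kronecker's theorem}

For $\gamma=(\gamma_1,\dots,\gamma_m)$ write $\gamma^n=(\gamma_1^n,\dots,\gamma_m^n)$. The following standard result combines Kronecker's approximation theorem \cite[Chap.~III]{Cassels} with Masser's bound on multiplicative relations \cite{Masser}; see \cite{OW} or \cite[Sec.~3.1]{Karimov}.

\begin{theorem}[Kronecker, Masser]\label{thm:kronecker}
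Let $\gamma_1,\dots,\gamma_m$ be algebraic numbers of modulus $1$, and let $\T$ be the closure of $\{\gamma^n:n\in\N\}$ in $\C^m$. The compact set $\T$ is semialgebraic, and a formula for it can be computed. Every $u\in\T$ satisfies $\liminf_{n\to\infty}\|\gamma^n-u\|=0$.
\end{theorem}

\section{Decidability for diagonalisable systems}\label{sec:diag}

\begin{problem}[pseudo-reachability]
Given a $d\times d$ matrix $M$ and vectors $b,s$, all with rational (or real algebraic) entries, and a semialgebraic set $S\subseteq\R^d$, decide whether $S$ is pseudo-reachable.
\end{problem}

\begin{theorem}[D'Costa et al.\ \cite{source}]\label{thm:main}
The pseudo-reachability problem is decidable for diagonalisable $M$.
\end{theorem}

The answer is negative if $S=\emptyset$ and positive if $s\in S$. We exclude these cases, so that only times $n\ge1$ matter. Since all norms on $\R^d$ are equivalent and $\epsilon$ is universally quantified, the answer depends neither on the norm nor on the choice of linear coordinates.

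\subsection{The cost of reaching the target}\label{sec:cost}

Diagonalise $M$, keeping one coordinate for each real eigenvalue and one for each conjugate pair, with multiplicity. This identifies $\R^d$ with $\K_1\times\dots\times\K_m$, where $\K_j$ is $\R$ or $\C$, and $M$ multiplies the $j$th coordinate by some $\lambda_j\in\K_j$. All the data remain algebraic. Write $\lambda_j=\rho_j\gamma_j$ with $\rho_j=|\lambda_j|$, taking $\gamma_j=1$ if $\lambda_j=0$, and let $\T$ be as in Theorem~\ref{thm:kronecker}.

The positions of $\epsilon$-pseudo-orbits at time $n$ are the points $x_n+\sum_{i<n}M^iw_i$ with all $\|w_i\|\le\epsilon$. The coordinates of the $w_i$ can be chosen independently, and the $j$th coordinate of the sum ranges over the closed ball about $0$ in $\K_j$ of radius $\epsilon r_j(n)$, where
\[
r_j(n)=1+\rho_j+\dots+\rho_j^{n-1}.
\]
So in terms of the norm $\|y\|_n=\max_j|y_j|/r_j(n)$, a point $y$ can be reached at time $n$ exactly when $\|y-x_n\|_n\le\epsilon$. Therefore
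\begin{equation}\label{eq:cost}
S\text{ is pseudo-reachable}\iff\inf_{n\ge1}\ \inf_{y\in S}\|y-x_n\|_n=0.
\end{equation}

The $j$th coordinate of $x_n$ is $s_j+nb_j$ if $\lambda_j=1$. Otherwise it is $\lambda_j^n(s_j-p_j)+p_j$ with $p_j=b_j/(1-\lambda_j)$. In both cases it has the form $\gamma_j^n\rho_j^na_j+c_jn+p_j$ with algebraic $a_j,c_j,p_j\in\K_j$. For $u\in\T$ define
\[
X_n(u)=\bigl(u_j\rho_j^na_j+c_jn+p_j\bigr)_{1\le j\le m},
\qquad
F_n(u)=\inf_{y\in S}\|y-X_n(u)\|_n .
\]
If $\K_j=\R$ then $u_j=\pm1$, so $X_n(u)$ lies in the state space. As $X_n(\gamma^n)=x_n$, the right-hand side of \eqref{eq:cost} says that $\inf_{n\ge1}F_n(\gamma^n)=0$.

The sequence $\langle F_n\rangle$ is tame, because $r_j(n)$ is $n$ or $(\rho_j^n-1)/(\rho_j-1)$, and $\rho_j^n$ is the constant $0$ if $\rho_j=0$. Moreover $\rho_j^n\le\rho_jr_j(n)$, so the triangle inequality gives
\[
|F_n(u)-F_n(v)|\le\|X_n(u)-X_n(v)\|_n\le L\|u-v\|,
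\qquad L=\max_j\rho_j|a_j| .
\]

\subsection{Comparing the true phase with the cheapest one}

Theorem~\ref{thm:main} now follows from the next lemma.

\begin{lemma}\label{lem:phase}
Let $\gamma$ and $\T$ be as in Theorem~\ref{thm:kronecker}. Given a tame sequence of functions $F_n\colon\T\to[0,\infty)$ that have a common Lipschitz constant $L$, we can decide whether $\inf_{n\ge1}F_n(\gamma^n)=0$.
\end{lemma}

\begin{proof}
Let $\delta_n$ be the minimum of $F_n$. The minimisers form a non-empty compact subset of $\R^{2m}$, which has a lexicographically least element $u_n$. Both $\langle\delta_n\rangle$ and $\langle u_n\rangle$ are tame, and
\begin{equation}\label{eq:sandwich}
\delta_n\le F_n(\gamma^n)\le\delta_n+L\|\gamma^n-u_n\| .
\end{equation}
By Lemma~\ref{lem:limit}(a), applied to each real coordinate, $u_n$ converges to a point of $\T$. Hence $\liminf\|\gamma^n-u_n\|=0$ by Theorem~\ref{thm:kronecker}.

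Apply Lemma~\ref{lem:limit}(b) to $\langle\delta_n\rangle$ and test whether $\delta_N<\eta$. If so, then $\delta_n\to0$, and the upper bound in \eqref{eq:sandwich} shows that the infimum is $0$. If not, the lower bound gives $F_n(\gamma^n)\ge\eta$ for all $n\ge N$. The infimum is then $0$ if and only if $F_n(\gamma^n)=0$ for some $n<N$. These finitely many conditions are decidable by Tarski's theorem.
\end{proof}

\subsection{The algorithm}

Having dealt with the cases $S=\emptyset$ and $s\in S$, compute $\T$, write down the formula for $\delta_n=\min F_n$, and obtain $N$ and $\eta$ from Lemma~\ref{lem:limit}(b). The target is pseudo-reachable if and only if $\delta_N<\eta$ or one of $x_1,\dots,x_{N-1}$ lies in the closure of $S$. The points $u_n$ and the constant $L$ are needed only to prove correctness.

\section{Non-diagonalisable systems}\label{sec:general}

The obstacle identified in \cite{source} is that no suitable closed form is known for the reachable sets of a Jordan block. However, \eqref{eq:cost} is unaffected if the norms $\|\cdot\|_n$ are changed by a bounded factor, so an estimate is enough. Rescaling reachable sets by a time-dependent matrix is a familiar technique in control theory (see \cite{GO} and its references). We prove the version that we need.

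Let $\K$ be $\R$ or $\C$, and let $B$ be the closed unit ball of $\K^k$. Let $H$ be the shift given by $He_i=e_{i+1}$ for $i<k$ and $He_k=0$. For $\rho\ge0$ and $n\ge1$ put
\[
C=\rho I+H,\qquad
K_n=\sum_{i<n}C^iB,\qquad
W_n=\begin{cases}
I&\text{if }\rho<1,\\
\operatorname{diag}(n,n^2,\dots,n^k)&\text{if }\rho=1,\\
C^{n-1}&\text{if }\rho>1.
\end{cases}
\]

\begin{lemma}\label{lem:block}
There is $\kappa\ge1$ such that $\kappa^{-1}B\subseteq W_n^{-1}K_n\subseteq\kappa B$ for all $n\ge1$.
\end{lemma}

\begin{proof}
If $\rho<1$, then $B\subseteq K_n\subseteq\bigl(\sum_{i\ge0}\|C^i\|\bigr)B$ and the series converges. If $\rho>1$, then $W_n^{-1}K_n=\sum_{i<n}C^{-i}B$, and the same argument applies to $C^{-1}$.

Let $\rho=1$. Since $W_n^{-1}HW_n=H/n$, the matrix $W_n^{-1}C^i=(I+H/n)^iW_n^{-1}$ has norm less than $3/n$ for $i<n$. Hence $W_n^{-1}K_n\subseteq3B$.

For the other inclusion we may ignore the finitely many $n<k$, because $K_n\supseteq B$. For $n\ge k$ let $h=\lfloor n/k\rfloor\ge n/(2k)$ and
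\[
P_l(t)=(1+t+\dots+t^{h-1})(t^h-1)^{l-1}\qquad(1\le l\le k).
\]
This polynomial has degree $lh-1<n$, and its coefficients have the form $\pm\binom{l-1}{i}$. Thus $v_l=2^{-k}P_l(C)e_1$ lies in $K_n$. The term of lowest degree in $P_l(1+t)$ is $h^lt^{l-1}$, so $v_l$ equals $2^{-k}h^le_l$ plus a combination of $e_{l+1},\dots,e_k$.

The matrix $A$ with columns $W_n^{-1}v_l$ is therefore triangular, with diagonal entries $2^{-k}(h/n)^l\ge(4k)^{-k}$. By the inclusion already proved, all its entries have modulus at most $3$. Cramer's rule gives $\|A^{-1}\|\le\beta$ for a constant $\beta$ depending only on $k$. Finally, $K_n$ is convex and closed under multiplication by scalars of modulus at most $1$, so
\[
W_n^{-1}K_n\supseteq k^{-1}AB\supseteq(k\beta)^{-1}B.\qedhere
\]
\end{proof}

\begin{theorem}
The pseudo-reachability problem is decidable for arbitrary $M$.
\end{theorem}

\begin{proof}
We again assume $S\ne\emptyset$ and $s\notin S$. The Jordan form identifies $\R^d$ with $\prod_j\K_j^{k_j}$, where $M$ acts on the $j$th factor as $\lambda_jI+H$. Write $\lambda_j=\rho_j\gamma_j$ as before. Replacing each basis vector $e_i$ by $\gamma_j^{-i}e_i$ turns this block into $\gamma_jC_j$, where $C_j=\rho_jI+H$. Let $K_{j,n}$ and $W_{j,n}$ be the sets and matrices attached to $C_j$, and choose one $\kappa$ for all blocks.

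Since $\gamma_jB=B$, the positions of $\epsilon$-pseudo-orbits at time $n$ form the set $x_n+\epsilon\prod_jK_{j,n}$. Put $\|y\|_n=\max_j\|W_{j,n}^{-1}y_j\|$, where $y_j$ is the $j$th block of $y$. By Lemma~\ref{lem:block}, this set lies between the $\|\cdot\|_n$-balls about $x_n$ of radii $\epsilon/\kappa$ and $\kappa\epsilon$. So \eqref{eq:cost} still holds.

The $j$th block of $x_n$ is $\gamma_j^nC_j^na_j+p_j(n)$ for an algebraic vector $a_j$ and a vector $p_j$ of polynomials with algebraic coefficients. Indeed, if $\lambda_j\ne1$, take for $p_j$ the fixed point of the affine map on this block, and $a_j=s_j-p_j$. If $\lambda_j=1$, take $a_j=0$ and $p_j(n)=\sum_{i<k_j}H^i\bigl(\binom nis_j+\binom n{i+1}b_j\bigr)$.

Let $X_n(u)$ have blocks $u_jC_j^na_j+p_j(n)$, and define $F_n$ as in Section~\ref{sec:cost}. For $\rho_j>0$ the sequence $C_j^n=\sum_{i<k_j}\binom ni\rho_j^{n-i}H^i$ is tame. For $\rho_j=0$ it is also tame, having only finitely many non-zero terms. Hence $\langle W_{j,n}\rangle$ and $\langle F_n\rangle$ are tame. Furthermore $C_j^na_j=C_j^{n-1}(C_ja_j)$ lies in $\|C_ja_j\|K_{j,n}$, so $\|W_{j,n}^{-1}C_j^na_j\|\le\kappa\|C_ja_j\|$. Thus $\kappa\max_j\|C_ja_j\|$ is a common Lipschitz constant for the $F_n$, and Lemma~\ref{lem:phase} applies.
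\end{proof}

\section{Discussion}

Some form of each quoted result is unavoidable. For $M=I$ and $b=0$, the target is pseudo-reachable exactly when it is non-empty, so the problem contains the existential theory of the reals. Next take $M=2\operatorname{diag}(\gamma)$ on $\C^m$, $b=0$ and $s=(1,\dots,1)$, and let $S$ be the ray $\{tu:t>0\}$ through an algebraic point $u$ whose coordinates have modulus $1$. By \eqref{eq:cost}, this ray is pseudo-reachable exactly when $u\in\T$.

We have not revisited the other results of \cite{source}, which concern continuous time, perturbations of the starting point alone, and a fixed value of $\epsilon$. For fixed $\epsilon$ the problem is shown there to be as hard as an open case of the Skolem problem. This is consistent with our argument. Inequality \eqref{eq:sandwich} determines $\liminf F_n(\gamma^n)$, but when that limit equals a given $\epsilon>0$, it does not tell us whether any term is at most $\epsilon$.

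\end{document}
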